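\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\E}{\mathsf{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Hb}{\mathsf{H}}
\allowdisplaybreaks

\begin{document}
\title{Optimal Exponential Moments of the Decoding Time\\ for Posterior Matching over the BSC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Antonini, Gimelshein and Wesel bound the mean decoding time $\E[\tau]$ of posterior matching over the binary symmetric channel (BSC) with noiseless feedback, under the small enough absolute difference (SEAD) constraints. This paper extends their theorem to the exponential means $s^{-1}\ln\E[e^{s\tau}]$ and finds the best possible value of these means. We first give an explicit bound for every encoder that applies SEAD to a tilted posterior. At $s=0$ it is strictly below the earlier bound for every crossover probability, every error threshold and $M\ge5$ messages. We then determine the least exponential mean over all feedback codes up to an additive constant, for every $s\in(0,\infty]$ and every error probability $\epsilon=M^{-\chi}$ with $\chi>0$. The answer is a R\'enyi version of Burnashev's formula plus an explicit multiple of $\ln\ln M$. It is attained by a deterministic encoder that begins with systematic transmission.
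\end{abstract}

\section{Introduction}
A message $\theta$, uniform on $\Omega=\{1,\dots,M\}$, is to be sent over a BSC with crossover probability $p\in(0,\frac12)$. The transmitter sees each output before it chooses the next input. The receiver stops at a time $\tau$ determined by the outputs, and its estimate may be wrong with probability at most $\epsilon$.

The usual figure of merit is $\E[\tau]$, which says little about how often a deadline is missed. We study Campbell's exponential mean \cite{Campbell},
\begin{equation}
\cL_s(\tau)\triangleq\frac1s\ln\E[e^{s\tau}],
\end{equation}
for which $\Pr(\tau\ge\cL_s+k)\le e^{-sk}$. It increases with $s$ from $\cL_0=\E[\tau]$ to the maximal length $\cL_\infty=\operatorname{ess\,sup}\tau$. We write $\cL_s^*(M,\epsilon)$ for its infimum over all feedback codes, with common randomness allowed as in \cite{PPV}.

\subsection{Background}
Burnashev \cite{Burnashev} found the leading terms of $\cL_0^*$. Posterior matching goes back to Horstein \cite{Horstein} and was put in general form by Shayevitz and Feder \cite{SF}. Naghshvar \emph{et al.} \cite{NJW} attained Burnashev's exponent with the small enough difference partition, and Yang \emph{et al.} \cite{Yang} sharpened their bound. Antonini \emph{et al.} \cite{AGW} relaxed the partition to SEAD and lowered the bound again. Yavas \cite{YavasPM} has since carried this type of analysis to binary-input symmetric channels. For fixed $\epsilon$, the second-order term left open in \cite{PPV} was settled by Yavas and Tan \cite{YT} and by Yavas \cite{YavasConv}. These variable-length bounds all concern the mean.

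At $s=\infty$, Berlekamp \cite{Berlekamp} found the zero-rate error exponent of the BSC with feedback, which is governed by three competing messages. Zigangirov \cite{Zigangirov} attained the sphere-packing exponent over a range of rates by computing posteriors with a crossover probability other than the true one. Altu\u{g} and Wagner \cite{AW} found the polynomial prefactor above the critical rate. Zong \cite{Zong} recently characterized the fixed-length exponent of general channels through the value of a game. Between the two ends, Nakibo\u{g}lu and Zheng \cite{NZ} and Lalitha and Javidi \cite{LJ} bounded the error exponents of codes that rarely overrun a nominal length. We know of no earlier determination of $\cL^*_s$ for $0<s<\infty$.

\subsection{Contributions}
\begin{itemize}
\item Thm.~\ref{thm:sead} bounds $\cL_s$ explicitly for every SEAD encoder run on a tilted posterior. Its case $s=0$ has the hypotheses of \cite[Thm.~3]{AGW} and gives a smaller bound when $M\ge5$.
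\item Thm.~\ref{thm:threshold} keeps the stopping rule of \cite{AGW} and optimizes the encoder. For $s>0$, a systematic phase followed by a new partitioning rule saves a multiple of $\ln\ln M$ channel uses. For small $\epsilon$ no encoder saves more.
\item Thm.~\ref{thm:main} optimizes the stopping rule as well. It determines $\cL_s^*(M,M^{-\chi})$ up to an additive constant for all $s\in(0,\infty]$ and all $\chi>0$.
\end{itemize}
The converses require $\epsilon$ to decay as a power of $M$. For fixed $\epsilon$ we prove only upper bounds. The constants in Thms.~\ref{thm:threshold} and \ref{thm:main} are not made explicit.

\subsection{Organization}
Sec.~\ref{sec:model} reviews the scheme and the bound of \cite{AGW} and sets up the notation. Sec.~\ref{sec:results} states the theorems. Sec.~\ref{sec:lemmas} deduces Thms.~\ref{thm:threshold} and \ref{thm:main} from three lemmas. Sec.~\ref{sec:encoder} constructs the encoder and proves the first lemma. Sec.~\ref{sec:rest} proves the other two lemmas and Thm.~\ref{thm:sead}. Sec.~\ref{sec:conclusion} concludes.

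\section{Posterior Matching with SEAD Partitioning}\label{sec:model}

\subsection{Communication Scheme}
Logarithms are natural and $\Hb$ is the binary entropy. Put
\[
q=1-p,\qquad \lambda=p/q,\qquad C=\ln2-\Hb(p),\qquad C_2=\ln(q/p),\qquad C_1=(q-p)C_2 .
\]
A deterministic encoder is a rule that, given the past outputs $Y^t$, splits $\Omega$ into the sets $S_0$ and $S_1$ of messages that send $0$ and $1$. Let
\[
\epsilon_t\triangleq1-\max_i\Pr(\theta=i\mid Y^t),\qquad \tau_\epsilon\triangleq\min\{t:\epsilon_t\le\epsilon\},\qquad 0<\epsilon<\tfrac12 .
\]
The best decoder for a stopping time $\tau$ has error probability $\E[\epsilon_\tau]$. One output multiplies each likelihood by $p$ or $q$, so
\begin{equation}\label{eq:slow}
\epsilon_{t+1}\ge\lambda\epsilon_t .
\end{equation}

\subsection{The Bound of Antonini, Gimelshein and Wesel}
A partition into nonempty sets satisfies the SEAD constraints for a distribution $\pi$ if
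\begin{equation}\label{eq:sead}
\Big|\sum_{i\in S_0}\pi_i-\sum_{i\in S_1}\pi_i\Big|\le\min_{i\in S_0}\pi_i,\qquad\qquad \pi_i\ge\tfrac12\implies\{i\}\in\{S_0,S_1\}.
\end{equation}
Let $N\triangleq\lceil C_2^{-1}\ln\frac{1-\epsilon}{\epsilon}\rceil$. If \eqref{eq:sead} holds for the posterior at all times, then \cite[Thm.~3]{AGW} states that
\begin{equation}\label{eq:agw}
\E[\tau_\epsilon]\le\frac{\ln(M-1)}{C}+\frac{\ln(2q)}{qC}+\frac{NC_2}{C_1}
+\lambda\,\frac{1-\frac{\epsilon}{1-\epsilon}\lambda}{1-\lambda}\left(\frac{\ln(2q)}{qC}-\frac{C_2}{C_1}\right).
\end{equation}

\subsection{Tilted Posteriors}
For $\rho\ge0$ let $r=1+\rho$ and $\alpha=1/r$. The Chernoff function and Gallager's function \cite{Gallager} are
\begin{align*}
\psi(\mu)&=-\ln\big(q^{1-\mu}p^\mu+q^\mu p^{1-\mu}\big)=-\ln(2\sqrt{pq})-\ln\cosh\tfrac{(1-2\mu)C_2}{2},\\
E_0(\rho)&=\rho\ln2-r\ln(p^\alpha+q^\alpha)=-\ln(2\sqrt{pq})-\tfrac1\alpha\ln\cosh\tfrac{\alpha C_2}{2}.
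\end{align*}
They increase over the same interval as $\mu$ runs over $[0,\frac12)$ and $\rho$ over $[0,\infty)$. \emph{Throughout, $\mu$ and $\rho$ are tied by}
\begin{equation}\label{eq:tie}
\psi(\mu)=E_0(\rho)\triangleq\psi .
\end{equation}
Since $1/\alpha\ge1$, this forces $1-2\mu\ge\alpha$. Since $x^{-2}\ln\cosh x$ is decreasing, it then forces
\begin{equation}\label{eq:alpha}
\alpha\le(1-2\mu)^2 .
\end{equation}

Let $p_\mu=p^\alpha/(p^\alpha+q^\alpha)$, $\delta=1-2p_\mu$ and $I=\ln2-\Hb(p_\mu)$. Write $\sigma_i=+1$ on $S_0$ and $\sigma_i=-1$ on $S_1$, and write $y=+1$ for output $0$ and $y=-1$ for output $1$. The \emph{size} $x_i$ of message $i$ starts at $M^{-\alpha}$ and is updated by
\[
x_i'=(1+\delta\sigma_iy)\,x_i .
\]
A prime on a state variable denotes its value after one transmission. The \emph{tilted posterior} $\pi_i=x_i/\sum_jx_j$ is the posterior computed as if the crossover probability were $p_\mu$. This is Zigangirov's device \cite{Zigangirov}.

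We have $(1+\delta)^r=2qe^\psi$ and $(1-\delta)^r=2pe^\psi$, and therefore
\begin{equation}\label{eq:joint}
\Pr(\theta=i,\,Y^t=y^t)=2^{-t}e^{-\psi t}x_i^r .
\end{equation}
Order the sizes as $x_{(1)}\ge x_{(2)}\ge\cdots$ and put
\[
R\triangleq\sum_{j\ge2}x_{(j)}^r,\qquad\Theta_\nu\triangleq\big(x_{(1)}^r+R\big)^{1-\nu}R^\nu .
\]
Let $Q$ be the law under which the outputs are independent and uniform. By \eqref{eq:joint}, every bounded stopping time satisfies
\begin{equation}\label{eq:Q}
\E[e^{\psi\tau}\epsilon_\tau^\nu]=\E_Q[\Theta_\nu(\tau)].
\end{equation}
We write $\E_y$ for the average over one uniform output, and define
\begin{equation}\label{eq:b}
b(k)\triangleq\E_y\big[(1+\delta y)^{rk}(1-\delta y)^{r(1-k)}\big]=e^{\psi(\mu)-\psi(k)} .
\end{equation}
This function is convex and symmetric about $\frac12$. It equals $1$ at $k=\mu$ and is below $1$ on $(\mu,1-\mu)$. Finally, $W_t$ denotes a random walk from $0$ with steps $\ln(1\pm\delta)$ of probabilities $(1\pm\delta)/2$. Its drift is $I$.

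\section{New Bounds on the Decoding Time}\label{sec:results}

\subsection{An Explicit Bound for SEAD Encoders}
\begin{theorem}\label{thm:sead}
Let $M\ge2$, and let $\rho\ge0$ satisfy $\kappa\triangleq\frac7{12}\rho(1+\rho)<1$. Suppose the encoder satisfies \eqref{eq:sead} for the tilted posterior at all times. If $\rho>0$, then with $s=E_0(\rho)$,
\begin{equation}\label{eq:thm1}
\E[e^{s\tau_\epsilon}]\le\Big(\frac M2\Big)^{\rho}\Big(\frac qp\Big)^{\mu(N+1)}\,\frac{1-\kappa/M}{1-\kappa}.
\end{equation}
If $\rho=0$, so that $\pi$ is the true posterior, then
\begin{equation}\label{eq:mean}
\E[\tau_\epsilon]\le\frac{\ln(M/2)+\frac7{12}(1-\frac1M)}{C}+\frac{(N+1)C_2}{C_1}.
\end{equation}
\end{theorem}
The proof is in Sec.~\ref{sec:proofsead}.

For $M\ge5$, the bound \eqref{eq:mean} is strictly below \eqref{eq:agw}. Indeed, its first numerator is then less than $\ln(M-1)$. Also $\ln(2q)/(qC)>C_2/C_1$, because $(q-p)\ln(2q)-qC=-p\,[p\ln(2q)+q\ln(2p)]>0$. For $99$ message bits, capacity $0.5$ bit and $\epsilon=10^{-3}$, the two bounds are $204.1$ and $205.1$. The low-complexity algorithm of \cite{AGW} meets the hypothesis for $\rho>0$ once $p$ is replaced by $p_\mu$ in its updates.

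\subsection{The Best Encoder for the Threshold Rule}
Let $D(\cdot\|\cdot)$ be the binary divergence. For $\mu\in(0,\frac12)$ define
\begin{equation}\label{eq:chi}
\chi(\mu)\triangleq\frac{D(p_\mu\|p)}{I}=\frac{\psi}{I}-\rho,\qquad s(\mu)\triangleq\frac{\psi(\mu)}{1-\mu}.
\end{equation}
Both functions are continuous and strictly increasing, and both tend to $0$ as $\mu\to0$.

\begin{theorem}\label{thm:threshold}
Let $0<\mu<\frac13$ and $s=\psi(\mu)$. For every $M\ge2$ there is a deterministic encoder such that, for all $\epsilon\in(0,\frac12)$,
\begin{equation}\label{eq:thm2}
\cL_s(\tau_\epsilon)\le\frac\rho s\Big(\ln M-\frac12\ln\ln M\Big)+\frac\mu s\ln\frac1\epsilon+O(1).
\end{equation}
If $M$ is large and $\epsilon\le M^{-\chi(\mu)}$, then every encoder satisfies the reverse inequality. The constants depend only on $p$ and $\mu$.
\end{theorem}
The proof is in Sec.~\ref{sec:proof2}. Here $s/\rho$ is the R\'enyi capacity of order $\alpha$, and $s/\mu$ is the R\'enyi divergence of order $1-\mu$ between the two rows of the channel. As $s\to0$ they tend to $C$ and $C_1$.

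\subsection{The Optimum over All Codes}
\begin{theorem}\label{thm:main}
Fix $s\in(0,\infty]$ and $\chi>0$, and let $\epsilon=M^{-\chi}$. Let $\mu$ be the largest number in $(0,\frac13]$ with $s(\mu)\le s$ and $\chi(\mu)\le\chi$. Then, as $M\to\infty$,
\begin{equation}\label{eq:main}
\cL_s^*(M,\epsilon)=\frac\rho\psi\ln M+\Big(\frac1\psi-\frac1s\Big)\ln\frac1\epsilon-\frac{1+\rho-j}{2\psi}\ln\ln M+O(1),
\end{equation}
where
\[
j=\begin{cases}
0&\text{if } s>s(\mu),\ \mu<\frac13,\\
1&\text{if } s=s(\mu),\ \mu<\frac13,\quad\text{or}\quad s>s(\mu),\ \mu=\frac13,\\
2&\text{if } s=s(\mu),\ \mu=\frac13,\ \chi=\chi(\mu),\\
3&\text{if } s=s(\mu),\ \mu=\frac13,\ \chi>\chi(\mu).
\end{cases}
\]
The upper bound is attained without common randomness.
\end{theorem}
The proof is in Sec.~\ref{sec:proof3}.

For small $s$ we have $s=s(\mu)$ and $1/\psi-1/s=\mu/\psi$. The two leading terms then tend, as $s\to0$, to Burnashev's $\frac{1}{C}\ln M+\frac1{C_1}\ln\frac1\epsilon$. The cap $\mu\le\frac13$ comes from Berlekamp's three-message exponent $\psi(\frac13)$. At $s=\infty$ the leading terms express the fixed-length reliability function, for which see \cite{Zong} and its references. What \eqref{eq:main} adds in that case is the $\ln\ln M$ term and the bounded remainder at every rate below capacity.

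\section{Supporting Lemmas and Proof of Thms.~\ref{thm:threshold} and \ref{thm:main}}\label{sec:lemmas}

\subsection{Three Lemmas}
Fix $\mu\in(0,\frac13]$ and put
\[
m=\ln M,\qquad B=M^\rho m^{-\rho/2},\qquad t_0=m/I .
\]
The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide positive constants that depend only on $p$, $\mu$ and parameters declared fixed. We call $n$ \emph{central} if $|n-t_0|\le\sqrt m$. Statements about central $n$ are for large $M$.

\begin{lemma}\label{lem:enc}
For every $M\ge2$ there is a deterministic encoder with the following properties. Here $n\ge1$, $\tau$ is any stopping time with $\tau\le n$, and $\nu\in(\mu,\frac12]$ and $\iota>0$ are fixed.
\begin{enumerate}
\item[(a)] If $\mu<\frac13$, then $\E[e^{\psi\tau}\epsilon_\tau^\mu]\lesssim B$.
\item[(b)] If $\mu<\frac13$ and $n$ is central, then $e^{\psi t}\E[\epsilon_t^\nu]\lesssim e^{\iota(n-t)}B/\sqrt m$ for all $t\le n$.
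\item[(c)] If $\mu=\frac13$, then $e^{\psi t}\E[\epsilon_t^\nu]\lesssim B$ for all $t$.
\item[(d)] If $\mu=\frac13$, then $\E[e^{\psi\tau}\epsilon_\tau^\mu]\lesssim nB$. If $n$ is central, $nB$ may be replaced by $\sqrt m\,B$.
\end{enumerate}
\end{lemma}

Let $P^*(t)$ be the least error probability of a feedback code with $M$ messages and fixed length $t$.

\begin{lemma}\label{lem:fixed}
Let $M$ be large.
\begin{enumerate}
\item[(a)] If $|t-t_0|\le2\sqrt m$, then $e^{\psi t}P^*(t)\gtrsim B/\sqrt m$.
\item[(b)] If $\mu=\frac13$ and $t\ge t_0-\sqrt m$, then $e^{\psi t}P^*(t)\gtrsim B$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:var}
Every code with error probability at most $\epsilon$ and $\E[e^{\psi\tau}]<\infty$ satisfies
\[
\E[e^{\psi\tau}\epsilon_\tau^\mu]\gtrsim\sum_{t\ge0}e^{\psi t}\big(P^*(t)-\epsilon\big)^+ .
\]
If there is common randomness, $\epsilon_t$ is conditioned on it.
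\end{lemma}

We record a consequence. Let $\epsilon=M^{-\chi}$ with $\chi\ge\chi(\mu)$, and put $t_1=(\rho+\chi)m/\psi$. By \eqref{eq:chi}, $t_1-t_0=(\chi-\chi(\mu))m/\psi\ge0$. For $t\le t_1-\frac12\sqrt m$ we have $e^{\psi t}\epsilon\le M^\rho e^{-\psi\sqrt m/2}=o(B/\sqrt m)$. Summing Lemma~\ref{lem:fixed} over such $t$ shows that, for large $M$, the codes in Lemma~\ref{lem:var} satisfy
\begin{equation}\label{eq:lower}
\E[e^{\psi\tau}\epsilon_\tau^\mu]\gtrsim
\begin{cases}B&\text{if }\mu<\frac13,\\ (t_1-t_0+\sqrt m)\,B&\text{if }\mu=\frac13.\end{cases}
\end{equation}

\subsection{Proof of Thm.~\ref{thm:threshold}}\label{sec:proof2}
\begin{IEEEproof}
By \eqref{eq:slow}, $\epsilon_t\ge\lambda\epsilon$ for all $t\le\tau_\epsilon$. Apply Lemma~\ref{lem:enc}(a) to $\min(\tau_\epsilon,n)$ and let $n\to\infty$. This gives $\E[e^{\psi\tau_\epsilon}]\lesssim B\epsilon^{-\mu}$, which is \eqref{eq:thm2}. Conversely, $\epsilon_{\tau_\epsilon}\le\epsilon$, so \eqref{eq:lower} gives $\E[e^{\psi\tau_\epsilon}]\gtrsim B\epsilon^{-\mu}$ for every encoder.
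\end{IEEEproof}

\subsection{Proof of Thm.~\ref{thm:main}}\label{sec:proof3}
\begin{IEEEproof}
Put $\Lambda=Bm^{(j-1)/2}$ and $n_*=\psi^{-1}\ln(\Lambda/\epsilon)=t_1+O(\ln m)$. The assertion is
\[
\cL_s^*=n_*+s^{-1}\ln\epsilon+O(1).
\]
If $j\in\{0,2\}$, then $\chi=\chi(\mu)$, so every integer within $O(1)$ of $n_*$ is central.

\emph{Achievability.} Let $n=\lceil n_*\rceil+n_0$ with $n_0$ a large constant, and use the encoder of Lemma~\ref{lem:enc}. If $s=\infty$, stop at time $n$. Part (b) or (c) gives $\E[\epsilon_n]\le\E[\epsilon_n^{1/2}]\lesssim\Lambda e^{-\psi n}$, so $\E[\epsilon_n]\le\epsilon$ when $n_0$ is large.

If $s<\infty$, use a threshold that relaxes with time:
\[
\tau=\min\{t:\epsilon_t\le e^{-s(n-t)}\}.
\]
For large $M$ we have $1\le\tau\le n$. It suffices to prove
\begin{equation}\label{eq:goal}
\E[e^{-s(n-\tau)}]\lesssim\Lambda e^{-\psi n}.
\end{equation}
Indeed, the left side is then at most $\epsilon$ for large $n_0$. This gives both $\E[\epsilon_\tau]\le\epsilon$ and $\cL_s(\tau)\le n+s^{-1}\ln\epsilon$.

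Suppose $s=s(\mu)$, that is, $s=\psi+\mu s$. By \eqref{eq:slow}, $\epsilon_\tau\gtrsim e^{-s(n-\tau)}$. Hence $e^{-s(n-\tau)}\lesssim e^{-\psi n}e^{\psi\tau}\epsilon_\tau^\mu$, and \eqref{eq:goal} follows from part (a) or (d).

Suppose $s>s(\mu)$. Fix $\nu\in(\mu,\frac12]$ and $\iota>0$ with $\nu s+\psi+\iota<s$. Markov's inequality and part (b) or (c) give
\[
\Pr(\tau>t)\le e^{\nu s(n-t)}\E[\epsilon_t^\nu]\lesssim e^{(\nu s+\psi+\iota)(n-t)}\Lambda e^{-\psi n}.
\]
Since $\E[e^{-s(n-\tau)}]\le e^s\sum_{t<n}e^{-s(n-t)}\Pr(\tau>t)$, a geometric sum gives \eqref{eq:goal}.

\emph{Converse.} Take any code with error probability at most $\epsilon$ and $\cL_s(\tau)<\infty$. If $s=s(\mu)$, then H\"older's inequality and \eqref{eq:lower} give
\[
\big(\E[e^{s\tau}]\big)^{1-\mu}\epsilon^\mu\ge\E[e^{\psi\tau}\epsilon_\tau^\mu]\gtrsim\Lambda .
\]
This is the required bound, because $(1-\mu)s=\psi$. If $s>s(\mu)$, Lemma~\ref{lem:fixed} gives an integer $t=n_*-O(1)$ with $P^*(t)\ge2\epsilon$. Truncating the code at time $t$ shows that $\Pr(\tau>t)\ge P^*(t)-\epsilon\ge\epsilon$. Hence $\cL_s(\tau)\ge t+s^{-1}\ln\epsilon$.
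\end{IEEEproof}

\section{The Encoder and Proof of Lemma~\ref{lem:enc}}\label{sec:encoder}
The encoder keeps a \emph{front} of messages that are treated individually and a \emph{bulk} of messages that are only counted. The bulk is split almost evenly while the front is small. As a front message grows, the bulk moves to the opposite set gradually, one level at a time.

\subsection{The Partitioning Rule}
If $\mu<\frac13$, take $L=2$, $(a_1,a_2)=(\frac{1-\alpha}2,\frac{1+\alpha}2)$ and $\mu<\mu_1<\mu_2<\min(a_1,\frac13)$. This is possible by \eqref{eq:alpha}. If $\mu=\frac13$, take $L=4$, $(a_1,\dots,a_4)=(\frac12,\frac14,\frac18,\frac18)$, $\mu_1=0.35$ and $\mu_2=0.4$. In this case $r\ge9$ by \eqref{eq:alpha}. In both cases
\[
\sum_la_l=1,\qquad ra_L>1,\qquad\max_la_l\le1-\mu_1,\qquad\mu<\mu_1<\mu_2<a_1 .
\]
Four more constants will be chosen, in this order: a small $\beta>0$, a large integer $J$, a small $\eta\in(0,1)$ and a small $\eta_1>0$. They depend only on $p$ and $\mu$. Put $\xi=\beta^2/2$. The \emph{elasticity} of a positive function $g$ in a variable $x$ is $\partial\ln g/\partial\ln x$.

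\emph{Systematic phase.} Let $K=\lfloor\log_2M\rfloor$. The first $K$ inputs are the binary digits of $\theta\bmod2^K$, as in \cite{AYW,AGW}. At time $K$ all $M$ messages are in the bulk. The front consists of $L$ dummy messages of a very small size $x_0$. Dummies are assigned to sets and updated like the others, but are never sent. Counting them only increases $\Theta_\nu$, so \eqref{eq:Q} becomes an upper bound.

The bulk sizes lie on a grid of \emph{levels} $v_e$, where $e$ counts disagreements with the output. Thus $v_{e+1}=\lambda^\alpha v_e$ and $v_e'=(1+\delta)v_e=(1-\delta)v_{e-1}$. Let $N_e$ be the number of bulk messages of size at least $v_e$. Sums and maxima over $e$ run over all levels with $N_e\ge1$.

\emph{Promotion.} At time $K$ and after each later transmission, find the highest level that itself holds at least $J$ bulk messages. Move all larger bulk messages to the front. If there is no such level, move the whole bulk. Afterwards every nonzero $N_e$ is at least $J$.

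\emph{Splitting the front.} Let $z_1\ge z_2\ge\cdots$ be the numbers $x_i^\beta$ of the front, and let $Z_l$ be their $l$th elementary symmetric polynomial. For $l\le L$ put
\[
F_l=(Z_l/Z_{l-1})^{1/\beta},\qquad k_{li}=\frac{\partial\ln F_l}{\partial\ln x_i}.
\]
Newton's inequality $Z_l^2\ge Z_{l-1}Z_{l+1}$ gives $F_1\ge\dots\ge F_L$. Write $Z_l=\hat Z_l+z_i\hat Z_{l-1}$, where $\hat Z$ omits $z_i$. The same inequality gives
\begin{equation}\label{eq:lip}
0\le\frac{\partial F_l^\beta}{\partial z_i}=\frac{\hat Z_{l-1}^2-\hat Z_l\hat Z_{l-2}}{Z_{l-1}^2}\le1 .
\end{equation}
Hence $0\le k_{li}\le z_i/F_l^\beta$. Homogeneity gives $\sum_ik_{li}=1$, and $\sum_lk_{li}=\partial\ln Z_L/\partial\ln z_i\le1$. Adding one element to each $(l-1)$-subset shows that
\begin{equation}\label{eq:tail}
\frac1l\sum_{i\ge l}z_i\le F_l^\beta\le\sum_{i\ge l}z_i .
\end{equation}
The ratio $Z_l'/Z_l$ is a weighted average, over $l$-subsets, of $\exp(\beta\sum_i\ln(1+\delta\sigma_iy))$. Expanding in $\beta$ gives, uniformly in the front,
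\begin{equation}\label{eq:Fstep}
\ln(F_l'/F_l)=\sum_ik_{li}\ln(1+\delta\sigma_iy)+O(\beta).
\end{equation}

Call $k_i=\sum_la_lk_{li}$ the \emph{share} of message $i$. The shares sum to $1$, and each is at most $1-\mu_1$. The third largest share is at most $\frac13$ if $L=2$. If $L=4$, any three shares sum to at most $\frac78$, so the third largest is at most $\frac7{24}$. In both cases it is at most $1-2\mu_1$. List the shares with the largest first and the second largest last. The partial sums start at or below $1-\mu_1$ and reach $\frac12$ before the last term, in steps of at most $1-2\mu_1$. So one of them lies in $[\mu_1,1-\mu_1]$.

The encoder splits the front so that each side has total share in $[\mu_1,1-\mu_1]$ and the largest front message is in $S_0$. If that message has share at least $\mu_1$, it is the only front message in $S_0$.

\emph{Splitting the bulk.} For a level with $(v,N)=(v_e,N_e)$ and for $l<L$, put
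\[
\omega_l=\Big(\frac{\eta F_l}{vN^{1+\beta}}\Big)^\beta,\qquad f_l=\frac{a_l\omega_l}{1+\omega_l},\qquad
f^\pm=\sum_{l<L}f_l\sum_{i:\sigma_i=\pm1}k_{li},\qquad f=f^++f^- .
\]
Then $f\le1-a_L$ and $f^\pm\le1-\mu_1$. Let $d_0$ be $(f^--f^+)/(1-f)$ clipped to $[-1,1]$. Let $w$ be $(f^+-\mu_1)/(\mu_2-\mu_1)$ clipped to $[0,1]$. The \emph{bias} of the level is $d=(1-w)d_0-w$. Of the $N_e-N_{e-1}$ messages on this level, $\lfloor(N_e-N_{e-1})(1+d)/2\rfloor$ go to $S_0$ and the rest go to $S_1$. We write $d(e)$, $f(e)$ and so on when the level matters.

The bias is a Lipschitz function of $(f^+,f^-)$. It satisfies $|d|=O(f)$, and $d=-1$ when $f^+\ge\mu_2$. Its purpose is the inequality
\begin{equation}\label{eq:mono}
\E_y[\Pi]\le1-cf,\qquad\Pi\triangleq(1+\delta y)^{rf^+}(1-\delta y)^{rf^-}(1+\delta dy)^{r(1-f)},
\end{equation}
with $c=c(p,\mu)>0$. To prove it, note that $\E_y[\Pi]$ is convex in $d$ because $r(1-f)>1$. So it suffices to check $d=d_0$, and also $d=-1$ when $f^+\ge\mu_1$. In the latter case $\E_y[\Pi]=b(f^+)\le b(\mu_1)<1$. If $d_0$ was clipped, one of $f^\pm$ lies in $[\frac12,1-\mu_1]$, and the value at $d_0$ is again at most $b(\mu_1)$. Otherwise the three bases in $\Pi$ have mean $1$ under the weights $f^+,f^-,1-f$. The bound $\ln z\le z-1-(z-1)^2/8$ on $(0,2]$ then gives $\Pi\le e^{-rf\delta^2/8}$.

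\subsection{A Potential Function}
A \emph{weight} is a positive function $h(t,u)$, for integers $K\le t\le n$ and real $u$, such that
\[
h(t,u)=\E[h(t+1,u-W_1)],\qquad|\partial_u\ln h|\le\xi,\qquad|\partial_u^2\ln h|\le\xi .
\]
These conditions imply $h(t+1,u)=(1+O(\xi))h(t,u)$. The choice $h\equiv1$ suffices for parts (a) and (c) of the lemma. Define
\begin{align*}
G(u)&=u^r\prod_{l<L}\big(1+(\eta F_l/u)^\beta\big)^{ra_l/\beta},&
\varphi_t(N)&=\frac{h(t,\ln N)}{1+N^{-\xi}},\\
g(v,N)&=\varphi_t(N)N^{-\beta r}G(vN^{1+\beta})=\varphi_t(N)(vN)^r\prod_{l<L}(1+\omega_l)^{ra_l/\beta},&
\Psi&=\prod_{l\le L}F_l^{ra_l}.
\end{align*}
The elasticity of $G$ lies in $[ra_L,r]$. With $g_e=g(v_e,N_e)$, the potential and its slack are
\[
\Phi=\sum_eg_e+\eta_1h(t,0)\Psi,\qquad
\cS=\sum_e\big(f(e)+N_e^{-\xi}\big)g_e+\eta_1h(t,0)\Psi\le2\Phi .
\]
The core of $\Phi$ is $\sum_e(v_eN_e)^r$, which is essentially the guessing moment of Ar\i kan \cite{Arikan}.

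\begin{claim}\label{cl:step}
For small $\beta$ and large $J$ there is $\gamma\in(0,\frac12)$, independent of $\eta$, $\eta_1$ and $h$, such that one transmission gives $\E_y[\Phi']\le\Phi-2\gamma\cS$. Here $\Phi'$ is evaluated before the next promotion.
\end{claim}
\begin{IEEEproof}
In this proof the implied constants depend only on $p$ and $\mu$. By \eqref{eq:Fstep} and the front rule, $\E_y[\Psi']\le(1+O(\beta))b(\mu_1)\Psi$. So the second term of $\Phi$ contracts by a fixed factor.

All elasticities of $g$ are bounded. Its elasticity in $N$ is at least $ra_L-O(\beta)>1$, and the derivative of that elasticity in $\ln N$ is at least $-O(\xi)$. Hence $g$ is increasing and convex in $N\in[0,\infty)$, with $g(v,0)=0$. Let $g'$ be the same function at time $t+1$, formed with the sizes $F_l'$.

\emph{Step 1: the new counts.} The count $N_e'$ is within $1$ of $\frac{1+d(e)y}2N_e+\frac{1-d(e)y}2N_{e-1}$, and both numbers are at most $N_e$. For $d\in[-1,1]$ put $z=1+\delta dy$ and
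\[
c_\pm(d)=\frac{(1\pm dy)(1\pm\delta)}{2z},\qquad
A_e^\pm(d)=c_\pm(d)\,g'\Big((1\pm\delta)v_e,\frac{zN_e}{1\pm\delta}\Big).
\]
Since $c_++c_-=1$, convexity gives
\[
g'(v_e',N_e')\le A_e^+(d(e))+A_{e-1}^-(d(e))+O(g_e/N_e).
\]

\emph{Step 2: adjacent levels.} Let $X=N_{e+1}/N_e\ge1$. Then $\omega_l(e)/\omega_l(e+1)=(\lambda^\alpha X^{1+\beta})^\beta=1+O(\beta X)$. The ratio $f_l(e)/f_l(e+1)$ lies between this number and $1$, so $|d(e+1)-d(e)|=O(\beta Xf(e+1))$. The elasticity bounds give $Xg_e=O(g_{e+1})$ and $|\partial_dA_e^-|=O(g_e)$. Therefore
\[
A_e^-(d(e+1))\le A_e^-(d(e))+O\big(\beta f(e+1)g_{e+1}\big).
\]

\emph{Step 3: one level.} Drop the index $e$. In $A^\pm(d)$ the product $vN$ is multiplied by $z$, and $\omega_l$ is multiplied by $1+\beta\ln\frac{F_l'}{zF_l}+O(\beta^2)$. With \eqref{eq:Fstep} this yields
\[
\frac{A^+(d)+A^-(d)}{g}=\Pi\cdot\big(1+O(\beta f)\big)\sum_\pm c_\pm(d)\frac{\varphi_{t+1}(zN/(1\pm\delta))}{\varphi_t(N)} .
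\]
Each ratio in the last sum is $1+O(\xi)$ and has derivative $O(\xi)$ in $d$. Replacing $d$ by $0$ therefore changes the sum by $O(\xi f)$. At $d=0$ the two ratios of $h$ are $1+O(\xi)$ and average to $1$. With $\phi=1/(1+N^\xi)$, the remaining factors are $1-\xi\phi\ln(1\pm\delta)+O(\xi^2\phi)$. So the sum at $d=0$ is $1-\xi\phi I+O(\xi^2\phi)$. Since $\Pi=1+O(f)$, inequality \eqref{eq:mono} gives
\[
\E_y[A^+(d)+A^-(d)]\le g\big(1-cf-\xi\phi I+O(\beta f+\xi^2\phi)\big).
\]

Now sum over $e$ and use $\phi\ge N^{-\xi}/2$. For small $\beta$, the errors of Steps 2 and 3 are absorbed by the negative terms. For large $J$, so is the error of Step 1, because $N_e\ge J$. The claim follows with $\gamma$ a small multiple of $\xi$.
\end{IEEEproof}

\begin{claim}\label{cl:promote}
Let a bar denote the value after a promotion. For small $\eta$, and then small $\eta_1$, we have $\bar\Phi-\gamma\bar\cS\le\Phi$.
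\end{claim}
\begin{IEEEproof}
We may assume that some message moves. Let $v$ be the largest size moved. Fewer than $J$ messages move from each level, so \eqref{eq:lip} gives
\[
0\le\bar F_l^\beta-F_l^\beta\le J_1v^\beta,\qquad J_1=J/(1-\lambda^{\alpha\beta}).
\]
First remove the messages from the bulk with the $F_l$ held fixed. This deletes the term of the top level and increases no other term. So it lowers $\Phi$ by at least
\[
g(v,1)=\tfrac12h(t,0)G(v)\ge c_1\Upsilon,\qquad \Upsilon\triangleq h(t,0)\bar G(v),\quad c_1\triangleq\tfrac12(1+J_1)^{-r/\beta}.
\]
It remains to show that replacing $F_l$ by $\bar F_l$ costs at most $\gamma\bar\cS+c_1\Upsilon$. Choose $A\ge1$ with $(r/\beta)J_1A^{-\beta}\le\gamma$. Call $l$ \emph{large} if $\bar F_l\ge Av$.

By Bernoulli's inequality, the term of level $e$ increases by at most
\[
\frac r\beta\sum_{l<L}\bar f_l(e)\big(1-(F_l/\bar F_l)^\beta\big)\,\bar g_e .
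\]
The large $l$ contribute at most $\gamma\bar f(e)\bar g_e$. Write $N=\bar N_e$ and $x=v_eN/v$. The other $l$ contribute at most $(r/\beta)(\eta A)^\beta(xN^\beta)^{-\beta}\bar g_e$. If $x\ge N^{-\beta/2}$, then $(xN^\beta)^{-\beta}\le N^{-\xi}$. Suppose instead that $x<N^{-\beta/2}$. Then $N^\xi<x^{-\beta}$ and $x^{1+2/\beta}<v_e/v<1$. The function $u^{-\beta}\bar G(u)$ has elasticity in $[1,r]$, and $\varphi_t(N)\le h(t,0)N^\xi$. Hence
\[
(xN^\beta)^{-\beta}\bar g_e\le N^\xi x\,\Upsilon\le x^{1/2}\Upsilon\le(v_e/v)^{\beta/6}\Upsilon .
\]
These bounds form a geometric series in $e$. For small $\eta$, the bulk therefore costs at most $\gamma$ times the first part of $\bar\cS$, plus $c_1\Upsilon/2$.

If $L$ is large, then every $l$ is large, and $\bar\Psi-\Psi\le\gamma\bar\Psi$. Otherwise
\[
\bar\Psi\le(Av)^{ra_L}\prod_{l<L}\bar F_l^{ra_l}\le(A/\eta)^r\bar G(v).
\]
In that case $\eta_1h(t,0)\bar\Psi\le c_1\Upsilon/2$ for small $\eta_1$.
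\end{IEEEproof}

By the two claims, the nonnegative quantity $\Phi-\gamma\cS$, evaluated after promotion, decreases in $Q$-mean by at least $\gamma\cS$ per step. Hence $\gamma\sum_{t=K}^{n-1}\E_Q[\cS_t]$ is at most the mean of $\Phi$ just before the first promotion.

Choose $x_0$ so small that $Lx_0^r\le1$ and this initial $\Phi$ is at most $2\sum_eh(K,\ln N_e)(v_eN_e)^r$. Dominated convergence allows one choice for all weights, because $h(K,\ln N_e)/h(K,0)\in[1/M,M]$. Each $K$-bit word is used by one or two messages. So at time $K$, with $V_e=\sum_{i\le e}\binom Ki$,
\[
V_e\le N_e\le2V_e,\qquad v_e=M^{-\alpha}2^K(1-p_\mu)^{K-e}p_\mu^e .
\]
Let $\mathcal E$ be the sum of a binomial $(K,p_\mu)$ variable and an independent geometric variable on $\{0,1,\dots\}$ with ratio $\lambda^\alpha$. Then $v_eN_e\lesssim M^{1-\alpha}\Pr(\mathcal E=e)$, and $\Pr(\mathcal E=e)\lesssim m^{-1/2}$. Thus $(v_eN_e)^r\lesssim B\Pr(\mathcal E=e)$. This is where the systematic phase earns the factor $m^{-\rho/2}$. We have proved that, for every weight,
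\begin{equation}\label{eq:budget}
\sum_{t=K}^{n-1}\E_Q[\cS_t]\lesssim B\,\E[h(K,\ln V_{\mathcal E})].
\end{equation}

\subsection{From the Slack to the Error Probability}
Let $\zeta=\rho\mu/(3r)$. We may assume that $\beta$ was chosen with $\beta r+2\xi\le\zeta$. For the state after promotion, put
\[
u_0=\max_ev_eN_e^{1-\zeta},\qquad u_*=\max(u_0,F_L),\qquad\Gamma=G(u_*),
\]
with $u_0=0$ if the bulk is empty. The quantity $\Gamma$ does not depend on $h$. At the level that attains $u_0$ we have $N_e^{-\xi}g_e\ge\frac12h(t,0)N_e^{\zeta-\beta r-2\xi}G(u_0)$. Also $G(F_L)\lesssim\Psi$. Hence $h(t,0)\Gamma\lesssim\cS$, and \eqref{eq:budget} gives
\begin{equation}\label{eq:budget2}
\sum_{t=K}^{n-1}h(t,0)\,\E_Q[\Gamma_t]\lesssim B\,\E[h(K,\ln V_{\mathcal E})].
\end{equation}

Put $H_2=(x_{(1)}x_{(2)})^{r/2}$ and $H_3=(x_{(1)}x_{(2)}x_{(3)})^{r/3}$.

\begin{claim}\label{cl:lead}
Let $\nu\in[\mu,\frac12]$. If $\mu<\frac13$, then $\E_y[\Theta_\nu']\le b(\nu)\Theta_\nu+O(\Gamma)$. If $\mu=\frac13$, then
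\[
\E_y[H_3']\le H_3+O(\Gamma),\qquad
\E_y[H_2']\le b(\tfrac12)H_2+O(H_3+\Gamma),\qquad
\E_y[\Theta_\nu']\le b(\nu)\Theta_\nu+O(H_2+\Gamma).
\]
\end{claim}
\begin{IEEEproof}
We have $v_e\le u_0$ and $v_eN_e^{1-2\zeta}\le u_0^{1-\zeta}v_e^\zeta$, so
\begin{equation}\label{eq:dust}
\sum_ev_e^rN_e\le\sum_ev_e^rN_e^{r(1-2\zeta)}\lesssim u_0^r .
\end{equation}
Put $\hat x_l=x_{(l)}+u_*$. By \eqref{eq:tail} and \eqref{eq:dust},
\[
\sum_{i\ge L}x_{(i)}^r\lesssim u_*^r\le\Gamma,\qquad\hat x_l\asymp F_l+u_*,\qquad\Gamma\asymp\prod_{l\le L}\hat x_l^{ra_l}.
\]
In particular $R\lesssim\hat x_2^r$. Moreover $\hat x_2^r\lesssim\Gamma$ if $L=2$, and $\hat x_2^r\lesssim H_2+\Gamma$ if $L=4$.

Say that there is a \emph{gap at} $l<L$ if $x_{(l)}\ge A_1\hat x_{l+1}$, where $A_1$ is a large constant. Without a gap at $l$ we have $\hat x_l\lesssim\hat x_{l+1}$. With a gap at $l$, the $l$ largest messages are in the front and remain the $l$ largest after the transmission. In addition, for $l'\le l$,
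\[
\sum_{i>l}k_{l'i}\le L(F_{l+1}/F_l)^\beta\le\varepsilon_0 ,
\]
where $\varepsilon_0\to0$ as $A_1\to\infty$. So these $l$ messages have total share at least $a_1+\dots+a_l-\varepsilon_0$. Choose $A_1$ so that $\varepsilon_0<\min(a_1-\mu_2,0.1)$.

\emph{The bound for $\Theta_\nu$.} Without a gap at $1$, $\Theta_\nu'\lesssim\sum_ix_i^r\lesssim\hat x_2^r$. With a gap at $1$, the largest message is the only front message in $S_0$. Let $R_0$ be the sum of $x_i^r$ over the bulk messages in $S_0$. Then $R'\le(1-\delta y)^rR+2^rR_0$, and subadditivity gives
\[
\E_y[\Theta_\nu']\le b(\nu)\Theta_\nu+O\big(x_{(1)}^{r(1-\nu)}R_0^\nu+R\big).
\]
A level that meets $S_0$ has $d>-1$, so $(1-\varepsilon_0)f_1\le f^+<\mu_2$. This bounds $\omega_1$, and therefore $x_{(1)}\le F_1\lesssim v_eN_e^{1+\beta}$. Summing over such levels,
\[
x_{(1)}^{r(1-\nu)}R_0^\nu\lesssim\sum_e(v_eN_e^{1+\beta})^{r(1-\nu)}(v_e^rN_e)^\nu\le\sum_ev_e^rN_e^{r-\rho\nu+\beta r}\lesssim\Gamma .
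\]
The last step uses \eqref{eq:dust} and $\rho\nu-\beta r\ge2\zeta r$.

\emph{The bound for $H_3$.} With a gap at $3$, the three largest messages have total share above $1-\mu_1$. They are therefore not all on one side, and $\E_y[H_3']=b(\frac13)H_3=H_3$. Without a gap at $3$, $H_3'\lesssim\hat x_1^{r/2}\hat x_2^{r/4}\hat x_3^{r/4}\lesssim\Gamma$.

\emph{The bound for $H_2$.} With a gap at $2$, the two largest messages have total share above $1-\mu_1$, so they are separated. With gaps at both $1$ and $3$, the largest is separated from the next two. In either case $\E_y[H_2']=b(\frac12)H_2$. If there is no gap at $1$ or $2$, then $H_2'\lesssim\hat x_3^r\lesssim H_3+\Gamma$. If there is no gap at $2$ or $3$, then $H_2'\lesssim(\hat x_1\hat x_4)^{r/2}\lesssim\Gamma$. These cases are exhaustive.
\end{IEEEproof}

\subsection{Completion of the Proof}
\begin{IEEEproof}[Proof of Lemma~\ref{lem:enc}]
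Since $\psi<\rho\ln2$, we have $e^{\psi K}\lesssim B/m$. This covers all times up to $K$. At time $K$, each of $\Theta_\nu$, $H_2$ and $H_3$ is at most $\sum_ix_i^r$, whose $Q$-mean is at most $2e^{\psi K}$. From time $K$ on we use \eqref{eq:Q}, Claim~\ref{cl:lead}, and \eqref{eq:budget2} with three weights.

\emph{Parts (a) and (c).} The weight $h\equiv1$ gives $\sum_t\E_Q[\Gamma_t]\lesssim B$. Since $b(\mu)=1$, optional stopping gives (a). If $\mu=\frac13$, the three recursions show in turn that $\E_Q[H_3]$, $\E_Q[H_2]$ and $\E_Q[\Theta_\nu]$ are $O(B)$ at all times, because $b(\frac12)<1$ and $b(\nu)<1$. This is (c).

\emph{Part (b).} We may assume $b(\nu)e^\iota<1$. Take
\[
h(t,u)=\E\big[1/\cosh\big(\iota_1(u-W_{n-t})\big)\big].
\]
For small $\iota_1>0$ this is a weight, and $h(t,0)\ge e^{-\iota(n-t)}$. Since $I<\ln2$, we have $n-K\asymp m$. So the lattice variable $W_{n-K}$ has atoms of size $O(m^{-1/2})$, and $h(K,u)\lesssim m^{-1/2}$ for all $u$. Now \eqref{eq:budget2} gives $\E_Q[\Gamma_t]\lesssim e^{\iota(n-t)}B/\sqrt m$ for $K\le t<n$. Iterating the recursion for $\Theta_\nu$ gives (b).

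\emph{Part (d).} Optional stopping and the three recursions give
\[
\E[e^{\psi\tau}\epsilon_\tau^{1/3}]\lesssim ne^{\psi K}+\sum_{t=K}^{n-1}(n-t)\,\E_Q[\Gamma_t].
\]
The right side is always $O(nB)$. For central $n$ take
\[
h(t,u)=1+\E[(u-W_{n-t})^2]/m .
\]
This is a weight for large $M$, and $h(t,0)\ge2I(n-t)/\sqrt m$. We have $\E[W_{n-K}]=K\Hb(p_\mu)+O(\sqrt m)$. The entropy estimate for binomial sums gives
\[
\ln V_e=K\Hb\big(\min(\tfrac eK,\tfrac12)\big)+O(\ln m)=K\Hb(p_\mu)+O\big(|e-Kp_\mu|+\ln m\big).
\]
Hence $\E[h(K,\ln V_{\mathcal E})]=O(1)$. By \eqref{eq:budget2}, the sum above is then $O(\sqrt m\,B)$.
\end{IEEEproof}

\section{Proof of Lemmas~\ref{lem:fixed} and \ref{lem:var} and of Thm.~\ref{thm:sead}}\label{sec:rest}
There are no dummy messages in this section. The following claim is a form of Berlekamp's three-message bound \cite{Berlekamp}. We prove it because we need it up to a constant factor.

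\begin{claim}\label{cl:three}
Let $\mu=\frac13$, and consider three messages with sizes at least $v$. Under any encoder and after any number of steps, the quantity $R$ formed from these three messages satisfies $\E_Q[R]\gtrsim v^r$.
\end{claim}
\begin{IEEEproof}
As $R$ is monotone in the sizes, we may start all three at $v$. They then stay on a common grid. We show by induction on the number of remaining steps that isolating a largest message minimizes $\E_Q[R]$.

With one step left, the task is to maximize $\E_y[(x_{(1)}')^r]$. If the largest message is unique, all splits give the same value. If there is a tie, isolating one of the tied messages gives the largest possible value.

With more steps left, suppose that the first split does not isolate a largest message. Then a largest message $i$ is still a largest message after either output. By induction we may isolate $i$ in the second step, whatever the first output was. The first two splits are now fixed in advance, and exchanging them does not change the law of the resulting state. So it is optimal to isolate $i$ first.

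Under this rule $H_3/v^r$ is a $Q$-martingale of mean $1$. Use it as a density to define a new law. Let the \emph{lead} be the number of levels between the two largest messages. Under the new law, a positive lead rises by $1$ with probability $p^{1/3}/(p^{1/3}+q^{1/3})<\frac12$, and otherwise falls by $1$. A zero lead becomes $0$ or $1$. So the mean lead is bounded uniformly in time. Since $R/H_3\ge\lambda^{\mathrm{lead}/3}$, Jensen's inequality gives the claim.
\end{IEEEproof}

\subsection{Proof of Lemmas~\ref{lem:fixed} and \ref{lem:var}}
\begin{IEEEproof}[Proof of Lemma~\ref{lem:fixed}]
We may fix the common randomness. By \eqref{eq:joint}, the error probability at time $t$ is at least $e^{-\psi t}\E_Q[R]$. For every encoder, $\ln(M^\alpha x_i)$ is under $Q$ a random walk with equally likely steps $\ln(1\pm\delta)$. Weighting its paths by $M^\alpha x_i$ turns it into $W$. For a small constant $c_0>0$, put
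\[
v=c_0M^{1-\alpha}/\sqrt m,\qquad a=\ln(M^\alpha v)=m+O(\ln m).
\]
Then $v^r=c_0^rB/\sqrt m$.

(a) The $Q$-mean number of messages with size in $[v,\lambda^{-\alpha}v)$ at time $t$ is at least
\[
\frac{\lambda^\alpha\sqrt m}{c_0}\Pr\big(a\le W_t<a+\alpha C_2\big).
\]
The interval contains one lattice point of $W_t$, at distance $O(\sqrt m)$ from the mean. By the de Moivre--Laplace theorem, the probability is at least $c/\sqrt m$ for large $M$, with $c$ independent of $c_0$. For small $c_0$ the mean number is thus at least $2$. Hence $\E_Q[R]\ge v^r$.

(b) Let $T_i$ be the first time that $x_i\ge v$, so that $x_i(T_i)\le2v$. Let $T$ be the first time that $W_t\ge a$. Put $\mathcal T=[t_0-2\sqrt m,\,t_0-\sqrt m]$. The $Q$-mean number of messages with $T_i\in\mathcal T$ is at least $\frac{\sqrt m}{2c_0}\Pr(T\in\mathcal T)$. By the central limit theorem for first-passage times, $\Pr(T\in\mathcal T)$ has a positive limit that does not depend on $c_0$. So for small $c_0$ this mean number is at least $6\sqrt m$.

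At each time in $\mathcal T$, group the messages that cross at that time into triples, leaving out at most two. The mean number of triples is at least $\sqrt m$. Along each output path the triples are disjoint, so $R$ at time $t$ is at least the sum of their own values of $R$. Applying Claim~\ref{cl:three} to each triple from the time it is formed gives $\E_Q[R]\gtrsim\sqrt m\,v^r\asymp B$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:var}]
Let $U=x_{(1)}^{r(1-\mu)}x_{(2)}^{r\mu}$. This is the maximum of $x_i^{r(1-\mu)}x_{i'}^{r\mu}$ over pairs $i\ne i'$. If the two largest messages are on the same side, then $\E_y[U']\ge e^\psi U$. If they are separated, then $\E_y[U']\ge b(\mu)U=U$. If they are separated and tied, then $U'\ge(1+\delta)^{r(1-\mu)}(1-\delta)^{r\mu}U$ for both outputs, and this factor exceeds $1$. Therefore, for some $c>0$,
\[
\E_y[U']\ge U+c\,x_{(1)}^r\mathbf 1\{x_{(1)}=x_{(2)}\}.
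\]

Put $P_t=\E[\epsilon_{\min(t,\tau)}]$. This sequence is nonincreasing, $P_t\ge P^*(t)$, and $P_\infty\le\epsilon$. A unique largest message is still a largest message one step later, so the error probability can decrease only at a tie. There the decrease is at most the largest joint probability. By \eqref{eq:joint},
\[
P_t-P_{t+1}\le e^{-\psi t}\,\E_Q\big[x_{(1)}^r\mathbf 1\{x_{(1)}=x_{(2)},\ \tau>t\}\big].
\]
Combine the two displays up to time $\min(\tau,n)$, and use $U\le\Theta_\mu$ and \eqref{eq:Q}. Letting $n\to\infty$ by dominated convergence gives
\[
\E[e^{\psi\tau}\epsilon_\tau^\mu]\ge c\sum_te^{\psi t}(P_t-P_{t+1})\ge c(1-e^{-\psi})\sum_te^{\psi t}(P_t-P_\infty).
\]
The lemma follows, because $P_t-P_\infty\ge(P^*(t)-\epsilon)^+$.
\end{IEEEproof}

\subsection{Proof of Thm.~\ref{thm:sead}}\label{sec:proofsead}
\begin{IEEEproof}
First let $\rho>0$. Since $\kappa<1$, we have $1<r<2$. Put
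\[
Z=\sum_ix_i,\qquad F=Z^r-\kappa Z^{r-2}\sum_ix_i^2\ \ge(1-\kappa)Z^r .
\]

\emph{Communication steps.} Suppose all $\pi_i<\frac12$, and let $\Delta=\sum_i\sigma_i\pi_i$. The set $S_0$ has mass $(1+\Delta)/2$, and it has at least two elements if $\Delta\ge0$. So \eqref{eq:sead} gives
\[
|\Delta|\le\tfrac13,\qquad\sum_{i\in S_0}\pi_i^2\ge|\Delta|(1+\Delta)/2 .
\]
Let $z=1+\delta\Delta y=Z'/Z$. For $k\ge2$ we have $0\le\binom r{2k}\le\frac16\binom r2$, so the binomial series gives
\[
\E_y[z^r]-1\le\tfrac{49}{96}r\rho\,\delta^2\Delta^2 .
\]
Next let $A_i=\E_y[z^{r-2}(1+\delta\sigma_iy)^2]$. By Jensen's inequality, $\E_y[z^r]\ge1$ and $\E_y[z^{r-2}]\ge1$. If $\sigma_i\Delta<0$, both factors in $A_i$ increase with $\sigma_iy$, so $A_i\ge1+\delta^2$. If $\sigma_i\Delta\ge0$, write $1+\delta\sigma_iy=z+\delta(\sigma_i-\Delta)y$ and expand the square. The cross term has nonnegative mean, so $A_i\ge1+\delta^2(1-|\Delta|)^2$. Keeping only $i\in S_0$ and using $|\Delta|\le\frac13$, we get
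\[
\sum_i\pi_i^2(A_i-1)\ge\tfrac89\delta^2\Delta^2 .
\]
Since $\frac7{12}\cdot\frac89>\frac{49}{96}$, it follows that $\E_y[F']\le F$.

\emph{Confirmation rounds.} A round starts when no round is in progress and some $\pi_i\ge\frac12$. Let $k$ be the number of later outputs that agree with message $i$, minus the number that disagree. The round ends when $k=-1$ or $k=N$. Message $i$ is isolated throughout the round. Let $\bar\tau$ be the first time that a round reaches $k=N$.

At the start of a round, $u\triangleq((Z-x_i)/x_i)^r$ lies in $[\lambda,1]$. This is because $\pi_i$ was at most $\frac12$ one step earlier, or the previous round has just ended with $\pi_i=\frac12$, or the time is $0$. During the round $((Z-x_i)/x_i)^r=u\lambda^k$, and hence
\begin{equation}\label{eq:total}
\sum_{i'}x_{i'}^r\le x_i^r(1+u\lambda^k).
\end{equation}
Since $\lambda^N\le\epsilon/(1-\epsilon)$, this shows that $\tau_\epsilon\le\bar\tau$.

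During the round, $F=x_i^rf(u\lambda^k)$ with $f=f_0-\kappa f_1-\kappa\varsigma f_2$. Here $\varsigma\in[0,1]$ is constant over the round, and
\[
f_0(u)=(1+u^\alpha)^r,\qquad f_1(u)=(1+u^\alpha)^{r-2},\qquad f_2(u)=u^{2\alpha}f_1(u).
\]
Define the linear operator
\[
\mathcal Df(u)=\frac{f(u)-\lambda^{1-\mu}f(u/\lambda)}{1-\lambda^{1-2\mu}} .
\]
By \eqref{eq:b}, both $x_i^r\lambda^{\mu k}$ and $x_i^r\lambda^{(1-\mu)k}$ are $Q$-martingales during the round. So is
\[
\tilde F=x_i^r\Big[\mathcal Df(u)\big(\lambda^{\mu k}-\lambda^{(1-\mu)k}\big)+f(u)\lambda^{(1-\mu)k}\Big],
\]
and $\tilde F=F$ at $k=0$ and at $k=-1$.

We now bound $\tilde F$ from below. Put $c_*=2^\rho\lambda^\mu$. Equation \eqref{eq:tie} says that $f_0(\lambda)=c_*(1+\lambda^{1-2\mu})$. We use $\alpha\le1-2\mu$ in the following estimates, all for $u\in[\lambda,1]$.
\begin{itemize}
\item The second derivative of $f_0$ is $\ddot f_0(u)=-\rho\alpha u^{-1-\alpha}(1+u^{-\alpha})^{\rho-1}$. Thus $\lambda^{-1-\mu}\ddot f_0(u/\lambda)/\ddot f_0(u)\le\lambda^{1-\alpha-\mu}\le1$, and $\mathcal Df_0$ is concave. Its values at $\lambda$ and $1$ are $c_*$ and $2^\rho$. So $\mathcal Df_0\ge c_*$.
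\item The function $f_1$ is decreasing, with elasticity at least $1-2\alpha$. So $\mathcal Df_1\le f_1(\lambda)\frac{1-\lambda^{2\alpha}}{1-\lambda^\alpha}=\frac{f_0(\lambda)}{1+\lambda^\alpha}\le c_*$.
\item The function $f_2$ has elasticity at least $1$. So $\mathcal Df_2\le0$.
\item The ratio $f_0(u)/(1+u)$ is increasing on $(0,1]$ and is at least $c_*$ at $\lambda$. So $f(u)\ge(1-\kappa)f_0(u)\ge(1-\kappa)c_*(1+u)$.
\end{itemize}
The first three give $\mathcal Df\ge(1-\kappa)c_*$. With the fourth and \eqref{eq:total}, we obtain for $k\ge0$
\[
\tilde F\ge(1-\kappa)c_*\,x_i^r\big(\lambda^{\mu k}+u\lambda^{(1-\mu)k}\big)\ge(1-\kappa)c_*\lambda^{\mu k}\sum_{i'}x_{i'}^r .
\]

\emph{Stopping.} The process equal to $\tilde F$ during rounds and to $F$ at other times is a $Q$-supermartingale up to time $\bar\tau$. It starts at $M^\rho(1-\kappa/M)$. It is always at least a positive constant times $\sum_ix_i^r$, so \eqref{eq:joint} gives $\Pr(\bar\tau>t)=O(e^{-st})$. In particular $\bar\tau$ is almost surely finite. Optional stopping and \eqref{eq:joint} now give
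\[
(1-\kappa)\,2^\rho\lambda^{\mu(N+1)}\,\E[e^{s\bar\tau}]\le M^\rho(1-\kappa/M).
\]
This proves \eqref{eq:thm1} with $\bar\tau$ in place of $\tau_\epsilon$, for every integer $N\ge1$.

\emph{The case $\rho=0$.} Fix the encoder and $N$, which determine $\bar\tau$. For small $\rho>0$, run this encoder over the BSC with crossover probability $p^r/(p^r+q^r)$. The tilted posterior of that channel is the posterior for $p$, so the bound just proved applies. By Jensen's inequality, the mean of $\bar\tau$ over that channel is at most $1/s$ times the logarithm of the right side of \eqref{eq:thm1}, evaluated for that channel. As $\rho\to0$, each probability $\Pr(\bar\tau>t)$ converges to its value for crossover probability $p$. Also $\rho/s\to1/C$, $\mu/s\to1/C_1$ and $\kappa/\rho\to\frac7{12}$. Fatou's lemma gives \eqref{eq:mean}.
\end{IEEEproof}

\section{Conclusion}\label{sec:conclusion}
The SEAD constraints of \cite{AGW} control more than the mean decoding time. Applied to a tilted posterior, they give an explicit bound on its exponential moments, and the same argument lowers the bound on the mean. With a systematic phase, a graded split of the bulk and a threshold that relaxes with time, the exponential mean is within a constant of the optimum. This holds for every $s\in(0,\infty]$ and every $\epsilon=M^{-\chi}$.

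Two questions are left open. We have not determined $\cL_s^*$ to within a constant when $\epsilon$ decays more slowly than every power of $M$. Also, our encoder depends on $\mu$, and we do not know whether one encoder attains \eqref{eq:main} for all $s$ and $\chi$ at once.

\end{document}
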